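\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\rca}{\mathsf{H}}
\newcommand{\ama}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\SL}{\mathsf{SL}_2}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cd}{\mathcal{D}}
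\newcommand{\Ck}{\mathcal{K}}
\newcommand{\Cp}{\mathcal{P}}
\newcommand{\Cr}{\mathcal{R}}
\newcommand{\Cs}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\grZ}{Z^{\mathrm{gr}}}
\newcommand{\anZ}{Z^{\mathrm{anti}}}
\newcommand{\ugZ}{Z^{\mathrm{ug}}}

\title{The double centraliser and the central reductions of the Dunkl total angular momentum algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a finite real reflection group acting on $V\cong\bbc^d$. The Dunkl total angular momentum algebra $O_{t,c}$ is a subalgebra of $\rca_{t,c}\otimes\Cc$, where $\rca_{t,c}$ is the rational Cherednik algebra and $\Cc$ is the Clifford algebra of $V$. Calvert, De Martino and Oste proved that its centre is a polynomial ring $\bbc[\bbs]$ when $t\neq0$ and $d\geq3$.

We determine the centre for all $t$, $c$ and $d$. For $d\geq3$ we determine the whole centraliser of $O_{t,c}$ in $\rca_{t,c}\otimes\Cc$; if $t\neq0$, it is $U(\osp)\rtimes(W\cap\{\pm1\})$. For $t\neq0$ and $d\geq 3$ we also find the centre of every reduction $O_{t,c}/(\bbs-\lambda)$ and all minimal primitive ideals of $O_{t,c}$. The latter result rests on a Morita context with the Dunkl angular momentum algebra, which is an equivalence outside an explicit finite set of central characters.
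\end{abstract}

\section{Introduction}

The Dirac operator commutes neither with the orbital nor with the spin angular momentum, but it does commute with their sum. If the partial derivatives are replaced by Dunkl operators \cite{Du89}, the sum can be corrected by reflections so that it remains a symmetry. This article is about the centre of the resulting symmetry algebra, and about how much of the algebra the centre controls. The natural setting is that of Howe dual pairs.

Let $V\cong\bbc^d$ be the complexification of a Euclidean space and let $\Cc$ be its Clifford algebra. The orthogonal invariants in the Weyl algebra of $V$ are generated by a copy of $\mathfrak{sl}(2)$. After tensoring with $\Cc$, they are generated by a copy of $\osp$ containing the Dirac operator \cite{Ho89}. Both copies survive when the Weyl algebra is replaced by the rational Cherednik algebra $\rca_{t,c}$ of a real reflection group $W$, with $t\neq0$ \cite{He91,DBOSS12}. The orthogonal symmetry does not survive. Its place is taken by the Dunkl angular momentum algebra $\ama_{t,c}$, which centralises $\mathfrak{sl}(2)$ in $\rca_{t,c}$ \cite{FH15,CD20}, and by the Dunkl total angular momentum algebra $O_{t,c}$, which centralises $\osp$ in $\rca_{t,c}\otimes\Cc$ \cite{DBOJ18,Os21}.

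The centre of $\ama_{t,c}$ was found in \cite{FH15,CDM22} for $t\neq0$. Bellamy, Feigin and Hird \cite{BFH} treated $t=0$ by viewing $\ama_{t,c}$ as a ring of $\SL$-invariants. For $O_{t,c}$, the closest earlier work is that of Calvert, De Martino and Oste \cite{CDMO24}. Their main theorem says that, for $t\neq0$ and $d\geq3$, the graded centre is a polynomial ring $\bbc[\bbs]$. Up to normalisation, $\bbs$ is the Casimir of $\osp$ if $(-1)_V\notin W$, and the product of the Scasimir with $(-1)_V$ otherwise. Relations at $c=0$ are studied in \cite{CDMO25}, and representations have been studied for particular groups, for example in \cite{DMLRO}.

Here we strengthen the theorem of \cite{CDMO24} in three ways. First, we compute the full centraliser of $O_{t,c}$ in $\rca_{t,c}\otimes\Cc$ for $d\geq 3$ and all $(t,c)$ (Theorem \ref{t:double}). For $t\neq0$ it is $U(\osp)\rtimes(W\cap\{\pm1\})$, which is the missing half of the dual pair property. Second, we remove the hypotheses $t\neq0$ and $d\geq3$ (Theorem \ref{t:centre} and Proposition \ref{p:low}). In general the centre is then no longer a polynomial ring in one variable. Third, for $t\neq0$ and $d\geq3$ we show that the centre does not grow under specialisation: every $O_{t,c}/(\bbs-\lambda)$ has graded centre $\bbc$, with one exception for trivial $W$ and $d=3$ (Theorem \ref{t:fibres}). Moreover, the ideals $(\bbs-\lambda)$ are exactly the minimal primitive ideals, except that $(\bbs)$ must be replaced by its radical when $(-1)_V\notin W$ (Theorem \ref{t:prim}). To prove this we realise the central reductions through corners of those of $\ama_{t,c}\otimes\Cc$ (Theorem \ref{t:corner}). This also describes simple $O_{t,c}$-modules in terms of simple $\ama_{t,c}$-modules (Corollary \ref{c:morita}). No genericity assumption on $c$ is made anywhere.

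Our proofs work at a fixed parameter and do not use the theorem of \cite{CDMO24}, but several ingredients are borrowed. The use of $\SL$-invariants comes from \cite{BFH}, and the leading-term method refines that of \cite{FH15,CDM22}. The map $\pi^+$ below is a multiple of Oste's projection \cite{Os21}, and the element $T$ is, up to sign, the Dirac element of \cite{CDM22}. The corner construction is modelled on translation functors. Primitivity uses a theorem of Losev \cite{ES10}, and the exceptional ideal has a counterpart in $U(\osp)$ \cite{Pi90}.

The paper is organised as follows. Section \ref{s:prelim} fixes notation. Section \ref{s:tama} defines $O_{t,c}$ for all $t$ and computes its associated graded algebra. Section \ref{s:centre} contains the results on centralisers and centres. The comparison with $\ama_{t,c}$ is made in Section \ref{s:corner} and is applied to primitive ideals in Section \ref{s:prim}.

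\section{Preliminaries}\label{s:prelim}

In a $\bbz_2$-graded algebra, $\llbracket a,b\rrbracket$ is the graded commutator, $\{a,b\}=ab+ba$, and $\Cent$ denotes a graded centraliser. The graded centre $\grZ$, the anti-centre $\anZ$ and the ungraded centre $\ugZ$ are spanned by the homogeneous $z$ such that, for all homogeneous $a$, respectively
\[
za=(-1)^{|z||a|}az,\qquad za=(-1)^{(|z|+1)|a|}az,\qquad za=az .
\]
Ideals and modules of algebras involving $\Cc$ are always $\bbz_2$-graded. In particular, a primitive ideal of such an algebra is the annihilator of a simple graded module. A \emph{regular} element is a non-zero-divisor.

\subsection{Rational Cherednik algebras}

Fix a real orthonormal basis of $V$ and a finite real reflection group $W\subset\mathsf{O}(V)$, which may be reducible, non-essential or trivial. We assume $d\geq3$, except in Proposition \ref{p:low}. Put $W_0=W\cap\{\pm1\}$ and $w_0=(-1)_V$. \emph{Terms and relations involving $w_0$ are to be omitted when $w_0\notin W$.}

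Normalise the roots by $\alpha\cdot\alpha=2$. Let $t\in\bbc$ and let $c$ be a $W$-invariant function on the roots. The algebra $\rca=\rca_{t,c}$ is generated by $W$ and two copies of the $W$-module $V$, with bases $x_i$ and $y_i$, subject to
\begin{equation}\label{e:rca}
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=t\delta_{ij}-\sum_{\alpha>0}c_\alpha\alpha_i\alpha_js_\alpha .
\end{equation}
We filter $\rca$ by placing $x_i,y_i$ in degree $1$ and $W$ in degree $0$, and write $\sigma(a)$ for the symbol of $a$. With $\Cp=\bbc[x,y]=\bbc[V\times V]$, one has \cite[Theorem 1.3 and Section 3]{EG02}
\begin{equation}\label{e:EG}
\gr\rca_{t,c}=\Cp\rtimes W,\qquad \gr Z(\rca_{0,c})=\Cp^W .
\end{equation}
(The reducible case follows from the irreducible one by taking tensor products.)

The right side of \eqref{e:rca} is symmetric in $i,j$. Hence $\SL$ acts on $\rca$, fixing $W$ and acting on each pair $(x_i,y_i)$ by its standard representation. Its Lie algebra acts by the derivations
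\[
\xi_+\colon(x_i,y_i)\mapsto(0,x_i),\qquad \xi_-\colon(x_i,y_i)\mapsto(y_i,0),\qquad \xi_0\colon(x_i,y_i)\mapsto(x_i,-y_i).
\]
Put $\bx^2=\sum x_i^2$, $\by^2=\sum y_i^2$, $\Omega_c=\sum_{\alpha>0}c_\alpha s_\alpha$ and $h=\sum x_iy_i+td/2-\Omega_c$. Checking on generators gives
\begin{equation}\label{e:sl2}
\ad\bx^2=-2t\xi_+,\qquad \ad\by^2=2t\xi_-,\qquad \ad h=t\xi_0 .
\end{equation}
The Dunkl angular momentum algebra is $\ama=\rca^{\SL}$. By reductivity, $\gr\ama=\Cp^{\SL}\rtimes W$. The ring $\Cp^{\SL}$ is generated by the $M_{ij}=x_iy_j-x_jy_i$, so $\ama$ is generated by $W$ and the elements $M_{ij}$ given by the same formula. If $w_0\in W$, conjugation by $w_0$ is the action of $-1\in\SL$, so $w_0$ is central in $\ama$.

\begin{lemma}\label{l:comm}
Let $q=(x\cdot y)^2-(x\cdot x)(y\cdot y)\in\Cp$.
\begin{enumerate}
\item[(a)] $\Cp^{\SO(V)}$ is the polynomial ring in $x\cdot x$, $x\cdot y$, $y\cdot y$, and $\Cp^{\SO(V)\times\SL}=\bbc[q]$.
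\item[(b)] $q$ is irreducible in $\Cp$.
\item[(c)] If $w\in W$ fixes every $M_{ij}$, then $w\in W_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is classical invariant theory; no determinants occur because $d\geq3$. The group $\SO(V)\times\SL$ is connected and semisimple, so it fixes each irreducible factor of $q$. Thus (b) follows from (a). In (c), any two of the $d\geq3$ eigenvalues of $w$ have product $1$, so $w=\pm1$.
\end{proof}

\subsection{Clifford algebras}

The algebra $\Cc$ has odd generators $e_1,\dots,e_d$ with $\{e_i,e_j\}=2\delta_{ij}$. We identify $V$ with their span, and $\Cc$ with $\bigwedge V$ as a vector space. Then $\llbracket v,\cdot\rrbracket=2\iota_v$ for $v\in V$, where $\iota_v$ is contraction. The element $\Gamma=i^{d(d-1)/2}e_1\cdots e_d$ is anti-central and $\Gamma^2=1$.

Let $B$ be an ordinary algebra. Contractions and left multiplications generate $\End(\Cc)$, so every graded ideal of $B\otimes\Cc$ has the form $I\otimes\Cc$. Fix a simple graded $\Cc$-module $\Sigma$. Then $M\mapsto M\otimes\Sigma$ is a bijection from the simple $B$-modules to the simple graded $B\otimes\Cc$-modules, taken up to parity shift.

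For $w\in W$, choose a lift $\tilde w\in\mathsf{Pin}(V)\subset\Cc$, with $\tilde 1=1$, and put $\rho_w=w\otimes\tilde w$. If $w_0\in W$, then $\rho_{w_0}$ is a multiple of $w_0\Gamma$. We place $\Cc$ in filtration degree $0$ and let $\SL$ act trivially on it. Thus
\[
\gr(\rca\otimes\Cc)=\bigoplus_{w\in W}(\Cp\otimes\Cc)\rho_w ,
\]
and we regard elements of $\Cp\otimes\Cc$ as polynomial maps $V\times V\to\Cc$. We often use the following two facts. Nested subspaces with the same associated graded space are equal. An element with regular symbol is regular.

\subsection{The realisation of \texorpdfstring{$\osp$}{osp(1|2)}}

Put $X=\sum x_ie_i$ and $Y=\sum y_ie_i$; the same letters denote their symbols. From \eqref{e:rca},
\[
X^2=\bx^2,\qquad Y^2=\by^2,\qquad \{X,Y\}=2h .
\]
For $t\neq0$, the elements $X/\sqrt{2t}$ and $Y/\sqrt{2t}$ are the odd generators of the copy of $\osp$ used in \cite{CDMO24}. For any $t$, define $\Cs=\frac12([Y,X]-t)$, which is $t$ times the Scasimir when $t\neq0$, and
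\begin{equation}\label{e:T}
T=\Cs-\frac t2=-\sum_{i<j}M_{ij}e_ie_j+\frac{t(d-2)}2-\Omega_c\ \in\ \ama\otimes\Cc .
\end{equation}
Then $YX=h+T+t$ and $XY=h-T-t$. The following lemma is known for $t\neq0$ \cite{CDM22}.

\begin{lemma}\label{l:scas}
The element $\Cs$ anticommutes with $X$ and $Y$. The element $\Theta=T^2$ equals $(h-t)^2-\bx^2\by^2$ and is central in $\ama$. Moreover $\sigma(\Cs)=-X\wedge Y$ and $\sigma(\Cs^2)=\sigma(\Theta)=q$.
\end{lemma}
\begin{proof}
By \eqref{e:sl2}, $\{[Y,X],X\}=[Y,\bx^2]=2tX$ and $\{[Y,X],Y\}=[\by^2,X]=2tY$. This gives the first claim. Since $Xh=(h-t)X$, it follows that
\[
\bx^2\by^2=X(h-\Cs-\tfrac t2)Y=(h-t+T)XY=(h-t)^2-T^2 .
\]
So $\Theta$ lies in $\rca\cap(\ama\otimes\Cc)=\ama$, and it is central there by \eqref{e:sl2}. The symbols are read off from these formulas.
\end{proof}

\section{Centraliser algebra of \texorpdfstring{$\osp$}{osp(1|2)}}\label{s:tama}

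For $\epsilon=\pm$, $F\in\{X,Y\}$ and homogeneous $a\in\rca\otimes\Cc$, put $\ad^\epsilon_Fa=Fa-\epsilon(-1)^{|a|}aF$. For either sign,
\begin{equation}\label{e:adsq}
(\ad_X^\epsilon)^2=-2t\xi_+,\qquad(\ad_Y^\epsilon)^2=2t\xi_-,\qquad\{\ad_X^\epsilon,\ad_Y^\epsilon\}=2t\xi_0 .
\end{equation}

\begin{definition}
Let $O^\epsilon=\{a\in\ama\otimes\Cc\mid\ad^\epsilon_Xa=\ad^\epsilon_Ya=0\}$. The Dunkl total angular momentum algebra is $O=O_{t,c}=O^+$. We also put $\widehat O_{t,c}=\Cent_{\rca\otimes\Cc}\{X,Y\}$.
\end{definition}

For $t\neq0$, \eqref{e:adsq} gives $O_{t,c}=\widehat O_{t,c}$, and this is the algebra of \cite{CDMO24}. For $t=0$ the two algebras differ. Proposition \ref{p:gr} will show that $O_{0,c}$ is the flat limit of the $O_{t,c}$. We shall compute the centres of both.

We have $O^\epsilon O^{\epsilon'}\subseteq O^{\epsilon\epsilon'}$ and $\rho_w\in O$, while $\Gamma,\Cs,w_0\in O^-$. Hence $O^-=O\Gamma$. Also $O^+\cap O^-=0$, because $X$ is regular. The element $\Cs$ commutes with $O^\pm$. Therefore $\Cd=\Cs\Gamma$ is anti-central in $O$, with $\Cd^2=\Cs^2$. The element
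\[
\bbs=\begin{cases}\Cs^2&\text{if }w_0\notin W,\\ \Cs w_0&\text{if }w_0\in W\end{cases}
\]
is even and central in $O$.

\begin{lemma}\label{l:pi}
For $a\in\ama\otimes\Cc$, put $\pi^\epsilon(a)=\ad_Y^\epsilon\ad_X^\epsilon a-2ta$. Then $\pi^\epsilon(a)\in O^\epsilon$ and
\begin{equation}\label{e:key}
\pi^+(a)+\pi^-(a)=2\{T,a\}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{e:adsq}, $\ad^\epsilon_Y\ad^\epsilon_Xa=-\ad^\epsilon_X\ad^\epsilon_Ya=\frac12[\ad^\epsilon_Y,\ad^\epsilon_X]a$, and the last expression is $\SL$-invariant. Next,
\[
\ad^\epsilon_Y\pi^\epsilon(a)=2t\xi_-(\ad^\epsilon_Xa)-2t\ad^\epsilon_Ya=0,\qquad
\ad^\epsilon_X\pi^\epsilon(a)=2t\xi_+(\ad^\epsilon_Ya)-2t\ad^\epsilon_Xa=0 .
\]
For homogeneous $a$ we have $\ad^\epsilon_Y\ad^\epsilon_Xa=YXa-aXY+\epsilon(-1)^{|a|}(XaY-YaX)$. Since $a$ commutes with $h$, also $YXa-aXY=\{T,a\}+2ta$. Adding the two signs gives \eqref{e:key}.
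\end{proof}

Write $\iota_x=\sum x_i\iota_{e_i}$ and $\iota_y=\sum y_i\iota_{e_i}$, and define
\[
\Ck=\{f\in\Cp^{\SL}\otimes\Cc\mid\iota_xf=\iota_yf=0\}.
\]

\begin{proposition}\label{p:gr}
We have $\Ck=\bbc+\iota_y\iota_x(\Cp^{\SL}\otimes\Cc)$, and $\gr O_{t,c}=\bigoplus_{w\in W}\Ck\rho_w$ for all $(t,c)$.
\end{proposition}
\begin{proof}
Let $\delta_x=\sum e_i\wedge\partial/\partial x_i$ and $\delta_y=\sum e_i\wedge\partial/\partial y_i$. Then $\{\iota_y,\delta_x\}=\xi_-$. The operator $\{\iota_x,\delta_x\}$ multiplies by the sum of the degree in $x$ and the exterior degree, and similarly for $y$. Let $f\in\Ck$ have bidegree $(m,m)$ and exterior degree $k$. Then $\iota_y\delta_xf=0$, so
\[
\iota_x\iota_y\delta_y\delta_xf=(m+k+1)\,\iota_x\delta_xf=(m+k+1)(m+k)f .
\]
The element $\delta_y\delta_xf$ is $\SL$-invariant, and the scalar vanishes only for constant $f$. This proves the first claim; the other inclusion is clear.

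Taking symbols in the definition of $O$ gives $\gr O\subseteq\bigoplus\Ck\rho_w$. Conversely, let $g\in\Cp^{\SL}\otimes\Cc$ be homogeneous with $\iota_y\iota_xg\neq0$, and lift it to $a\in\ama\otimes\Cc$. Then $\pi^+(a)\in O$ has symbol $4\iota_y\iota_xg$.
\end{proof}

Lemma \ref{l:pi} and Proposition \ref{p:gr} hold, with the same proofs, for every $d\geq1$. As $M_{ij}=\iota_y\iota_x(e_ie_j)$, they show that $O_{t,c}$ is generated by the $\rho_w$ and $\pi^+(\Cc)$, as in \cite{Os21}, even when $t=0$. For $i\neq j$, a direct computation gives
\[
O_{ij}:=\tfrac14\pi^+(e_ie_j)=M_{ij}+\tfrac t2e_ie_j-\tfrac12\sum_{\alpha>0}c_\alpha s_\alpha\otimes\alpha(\alpha_ie_j-\alpha_je_i).
\]
Let $L_{ij}$ be the derivation of $\Cp\otimes\Cc$ with $u_k\mapsto\delta_{jk}u_i-\delta_{ik}u_j$ for $u=x,y,e$. These derivations give the diagonal action of $\mathfrak{so}(V)$. The next lemma recovers this action from the $O_{ij}$, for any $c$.

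\begin{lemma}\label{l:bracket}
Let $z\in\rca\otimes\Cc$ be an eigenvector of $-1\in\SL$, of degree $n$, with $\sigma(z)=\sum_wf_w\rho_w$.
\begin{enumerate}
\item[(a)] The component of $[O_{ij},z]$ in degree $n+2$ is $\sum_wf_w\,(M_{ij}-w(M_{ij}))\rho_w$.
\item[(b)] Suppose $f_w=0$ for $w\notin W_0$. Then $[O_{ij},z]$ has degree at most $n$. For $w\in W_0$, the coefficient of $\rho_w$ in its component of degree $n$ is $tL_{ij}f_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a computation in $\gr(\rca\otimes\Cc)$. For (b), write $z=\sum_{w\in W_0}\hat f_w\rho_w+z'$, where $\hat f_w$ is obtained from $f_w$ by ordering the monomials. Since $z$ is an eigenvector of $-1$, the degree of $z'$ is at most $n-2$. By (a), $[O_{ij},z']$ has degree at most $n$ and contributes nothing in that degree to the coefficients indexed by $W_0$.

If $u$ is one of $x_k,y_k,e_k$, then \eqref{e:rca} gives $[O_{ij},u]=tL_{ij}u+\sum_\alpha u_\alpha s_\alpha$ up to lower degree, with $u_\alpha\in\Cp\otimes\Cc$ of the same degree as $u$. By the Leibniz rule, $[O_{ij},\hat f_w]$ has degree at most $n$, with component $tL_{ij}f_w+\sum_\alpha g_\alpha s_\alpha$ in that degree, for some $g_\alpha\in\Cp\otimes\Cc$. Finally, for $w\in W_0$ the element $\rho_w$ commutes with $O_{ij}$, and $s_\alpha w\notin W_0$.
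\end{proof}

\section{Centre of \texorpdfstring{$O_{t,c}$}{O}}\label{s:centre}

\subsection{The double centraliser}

For $(x,y)\in V\times V$, let $\Pi$ be the span of $x$ and $y$. If $q(x,y)\neq0$, then $\Pi$ is a plane and $V=\Pi\oplus\Pi^\perp$.

\begin{lemma}\label{l:pointwise}
\begin{enumerate}
\item[(a)] The graded centraliser of $\Ck$ in $\Cp\otimes\Cc$ is the free $\Cp$-module with basis $1,X,Y,X\wedge Y$.
\item[(b)] $\Ck^{\SO(V)}=\bbc[q]\oplus\bbc[q]\,(X\wedge Y)\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the set of linearly independent pairs $(x,y)$. Its complement has codimension $d-1\geq2$. Suppose that $b_1,\dots,b_r\in\Cp\otimes\Cc$ are independent at every point of $\mathcal U$, and that $f\in\Cp\otimes\Cc$ lies in their span wherever $q\neq0$. By continuity it does so on $\mathcal U$. Its coefficients are then regular functions on $\mathcal U$, hence polynomials.

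(a) At a point with $q\neq0$, the elements $\iota_y\iota_x(e_ie_je_k)\in\Ck$, for distinct $i,j,k$, span $\Pi^\perp$. If $f$ graded-commutes with them, then $\iota_vf(x,y)=0$ for all $v\in\Pi^\perp$. So $f(x,y)\in\bigwedge\Pi$, and the first paragraph applies. The converse inclusion holds by the definition of $\Ck$.

(b) If $f\in\Ck^{\SO(V)}$ and $q(x,y)\neq0$, then $f(x,y)$ lies in $\bigwedge\Pi^\perp$ and is fixed by $\SO(\Pi^\perp)$. So it is a combination of $1$ and the volume element $(x\wedge y)\Gamma$ of $\Pi^\perp$. The coefficients are polynomials invariant under $\SO(V)\times\SL$, so they lie in $\bbc[q]$. The converse inclusion is clear.
\end{proof}

For $t=0$, let $\sQ=Z(\rca_{0,c})$. For $t\neq0$, let $\sQ$ be the algebra generated by $\bx^2,h,\by^2$. By \eqref{e:EG} and Lemma \ref{l:comm}(a), $\gr\sQ=\Cp^W$ in the first case. In the second, $\sQ\cong U(\mathfrak{sl}(2))$ and $\gr\sQ=\Cp^{\SO(V)}$.

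\begin{theorem}\label{t:double}
For all $(t,c)$,
\[
\Cent_{\rca\otimes\Cc}(O_{t,c})=\bigoplus_{w\in W_0}(\sQ\oplus\sQ X\oplus\sQ Y\oplus\sQ\Cs)\,w .
\]
If $t\neq0$, this algebra is isomorphic to $U(\osp)\rtimes W_0$.
\end{theorem}
\begin{proof}
The right side graded-commutes with $O$, and the sum is direct by a comparison of symbols. Both sides are $\bbz_2$-graded and stable under $-1\in\SL$. It therefore suffices to take a homogeneous eigenvector $z\in\Cent(O)$ and show that $\sigma(z)$ is the symbol of an element of the right side.

By Lemmas \ref{l:bracket}(a) and \ref{l:comm}(c), $\sigma(z)=\sum_{w\in W_0}g_ww$ with $g_w\in\Cp\otimes\Cc$. Since $W_0$ commutes with $\Ck\subseteq\gr O$, each $g_w$ graded-commutes with $\Ck$. By Lemma \ref{l:pointwise}(a), $g_w$ is a $\Cp$-linear combination of $1,X,Y,X\wedge Y$. We must show that its four coefficients lie in $\gr\sQ$.

Each $\rho_{w'}$, $w'\in W$, graded-commutes with $\sigma(z)$, $X$, $Y$ and $W_0$. So the coefficients are $W$-invariant, which settles the case $t=0$. If $t\neq0$, Lemma \ref{l:bracket}(b) and $L_{ij}\Gamma=0$ give $L_{ij}g_w=0$. As $X$ and $Y$ are $\mathfrak{so}(V)$-invariant, the coefficients lie in $\Cp^{\SO(V)}$.

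The last assertion follows because $U(\osp)$ is free over $U(\mathfrak{sl}(2))$ on $1$, the two odd generators and the Scasimir.
\end{proof}

For $c=0$ and $t\neq0$, this centraliser is given by classical invariant theory, and it appears as a step in \cite[Section 4]{CDMO24}.

\subsection{The three centres}

Put $\Cr=\bbc[\Cs^2]$ if $t\neq0$, and $\Cr=Z(\rca_{0,c})^{\SL}$ if $t=0$. In both cases $\gr\Cr=(\gr\sQ)^{\SL}$.

\begin{theorem}\label{t:centre}
For all $(t,c)$,
\[
\grZ(O_{t,c})=\Cr\oplus\Cr\,\Cs w_0,\qquad \anZ(O_{t,c})=\Cr\,\Cs\Gamma\oplus\Cr\,w_0\Gamma .
\]
The ungraded centre is $\grZ(O_{t,c})$ for even $d$, and $\grZ(O_{t,c})\oplus\anZ(O_{t,c})$ for odd $d$. Furthermore, $\grZ(\widehat O_{0,c})=Z(\rca_{0,c})$.
\end{theorem}
\begin{proof}
Since $\Gamma$ is anti-central and $O^-=O\Gamma$, we have $\grZ(O)=\Cent(O)\cap O^+$ and $\anZ(O)=(\Cent(O)\cap O^-)\Gamma$. So we must prove
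\[
\Cent(O)\cap O^+=\Cr\oplus\Cr\Cs w_0,\qquad \Cent(O)\cap O^-=\Cr\Cs\oplus\Cr w_0 .
\]
The inclusions $\supseteq$ are clear. Let $z\in\Cent(O)\cap O^\epsilon$ be homogeneous. By Theorem \ref{t:double}, $\sigma(z)=g+g'w_0$, where $g$ and $g'$ are $\SL$-invariant $\gr\sQ$-combinations of $1,X,Y,X\wedge Y$. The operators $\ad_X^\epsilon,\ad_Y^\epsilon$ kill $g$, and $\ad_X^{-\epsilon},\ad_Y^{-\epsilon}$ kill $g'$.

At a point with $q\neq0$, the values of $g$ and $g'$ lie in the Clifford algebra of $\Pi$. That algebra has graded centre $\bbc$ and anti-centre $\bbc\,x\wedge y$. Thus $g\in\gr\Cr$ and $g'\in(\gr\Cr)X\wedge Y$ if $\epsilon=+$, and the other way round if $\epsilon=-$. This proves both equalities. The ungraded centre is the sum of the even part of $\grZ$ and the odd part of $\anZ$, which gives the next claim.

Now let $t=0$ and $z\in\grZ(\widehat O_{0,c})\subseteq\Cent(O)$. Write $z=u+u'w_0$ with $u,u'\in\sQ\oplus\sQ X\oplus\sQ Y\oplus\sQ\Cs$; these elements graded-commute with $\widehat O_{0,c}$. By \eqref{e:adsq}, the even element $b=\ad^+_Y\ad^+_X(x_1e_1e_2)$ lies in $\widehat O_{0,c}$. It anticommutes with $w_0$ and has the regular symbol $4x_1M_{12}$. Hence $0=[z,b]=2u'w_0b$ forces $u'=0$. The pointwise argument above gives $\sigma(u)\in\gr\sQ$. Since $\sQ\subseteq\grZ(\widehat O_{0,c})$, equality follows.
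\end{proof}

\begin{remark}
For $t\neq0$ the first formula reads $\grZ(O_{t,c})=\bbc[\bbs]$, which is the theorem of \cite{CDMO24}. For $t=0$ the centre has Krull dimension $2d-3$. If $w_0\in W$, it is obtained from $\Cr$ by adjoining a square root of $\Theta$, whereas the centre of $\ama_{0,c}$ is $\Cr\otimes\bbc W_0$ \cite{BFH}.
\end{remark}

\subsection{Central reductions}

\begin{theorem}\label{t:fibres}
Let $t\neq0$. Then $O$ is a free $\bbc[\bbs]$-module. For all $c$ and all $\lambda\in\bbc$,
\[
\grZ\big(O/(\bbs-\lambda)O\big)=\bbc,
\]
unless $d=3$, $W=1$ and $\lambda=0$. In that case the graded centre is $\bbc\oplus\bbc\Cd$.
\end{theorem}
\begin{proof}
The symbol of $\bbs$ is central, regular and of positive degree. So $\gr O$ is free over $\bbc[\sigma(\bbs)]$, and a homogeneous basis lifts to a basis of $O$. Now fix $\kappa\in\bbc$ and let $J=(\Cs^2-\kappa)O$, so that $\gr J=\bigoplus_w q\Ck\rho_w$.

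\emph{Step 1: if $z\in O$ and $[O_{ij},z]\in J$ for all $i,j$, then $z\in J+\grZ(O)+\anZ(O)$.} We use induction on the degree. Let $\sigma(z)=\sum f_w\rho_w$. By Lemma \ref{l:bracket}(a), $q$ divides $f_w(M_{ij}-w(M_{ij}))$. For $w\notin W_0$, Lemma \ref{l:comm}(b,c) gives $f_w\in q\Ck$. After subtracting an element of $J$, either the degree drops or $f_w=0$ for all $w\notin W_0$.

In the second case, Lemma \ref{l:bracket}(b) gives $L_{ij}f_w\in q\Ck$. By complete reducibility, $f_w\in\Ck^{\SO(V)}+q\Ck$. By Lemma \ref{l:pointwise}(b), $\sigma(z)$ is then the symbol of an element of $J+\grZ(O)+\anZ(O)$. Subtracting that element preserves the hypothesis and lowers the degree.

\emph{Step 2: the centre of $O/J$.} By Step 1, it is enough to find the $z\in\anZ(O)$ that are graded central modulo $J$. These are the $z$ with $zO_{\bar1}\subseteq J$. If $W\neq1$, then $\rho_{s_\alpha}$ is an odd unit, so $z\in J$.

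If $W=1$, then $z$ is congruent to a multiple of $\Cd$, so we must decide when $\Cd O_{\bar1}\subseteq J$. Suppose that this holds. For odd $a\in O$ of degree $2$, comparison of degrees shows that $\Cd a$ is a scalar multiple of $\Cs^2-\kappa$. The $\binom d3$ elements $\pi^+(e_ie_je_k)$ are linearly independent, so $d=3$. Then $\Cd$ is odd, and $\Cd^2\in J$ gives $\kappa=0$. Conversely, for $d=3$ and $W=1$, Proposition \ref{p:gr} gives $O_{\bar1}=\Cd O_{\bar0}$, so $\Cd O_{\bar1}\subseteq\Cs^2O$.

Outside this case, $\grZ(O/J)$ is therefore the image of $\bbc[\bbs]$. This proves the theorem when $w_0\notin W$.

\emph{Step 3: the case $w_0\in W$.} Here $\bbs^2=\Cs^2$. If $z$ is graded central modulo $\bbs-\lambda$, then $(\bbs+\lambda)z$ is graded central modulo $\bbs^2-\lambda^2$. By Step 2,
\[
(\bbs+\lambda)z=\beta+\beta'(\bbs+\lambda)+(\bbs^2-\lambda^2)u
\]
for some $\beta,\beta'\in\bbc$ and $u\in O$. The element $\bbs+\lambda$ is regular and not invertible. Hence $\beta=0$ and $z=\beta'+(\bbs-\lambda)u$.
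\end{proof}

\subsection{Low rank}

The bound $d\geq3$ in Theorem \ref{t:centre} is sharp. The remaining cases are as follows; compare the rank two computation for $\ama$ in \cite{BFH}.

\begin{proposition}\label{p:low}
Let $(t,c)$ be arbitrary. If $d=1$, then $\grZ(O)=\bbc$. If $d=2$ and $W=1$, then $O=\bbc[\Cd]$. If $d=2$ and $W$ is dihedral of order $2m$, $m\geq1$, then $\grZ(O)$ is a product of $\lceil m/2\rceil$ polynomial rings in one variable.
\end{proposition}
\begin{proof}
For $d=1$ we have $\Ck=\bbc$, so $O$ is $\bbc$ or a Clifford algebra of rank one. For $d=2$ we have $\Ck=\bbc[M_{12}]$, and $\sigma(\Cd)$ is a multiple of $M_{12}$. Hence $O=\bigoplus_w\bbc[\Cd]\rho_w$.

The element $\Cd$ is even, regular and anti-central, so $\grZ(O)$ is even. In the dihedral case, $O_{\bar0}=\bbc[\Cd,r]/(r^m+1)$, where $r$ lifts the rotation by $2\pi/m$. Conjugation by $\rho_{s_\alpha}$ acts by $(\Cd,r)\mapsto(-\Cd,r^{-1})$, and $\grZ(O)$ is the ring of invariants. This involution permutes the $m$ lines of $\Spec O_{\bar0}$ with $\lceil m/2\rceil$ orbits. The quotient of each orbit is an affine line.
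\end{proof}

\section{Comparison with the angular momentum algebra}\label{s:corner}

In this section $t$ is arbitrary. Let $O^\sharp=O^+\oplus O^-=O\oplus O\Gamma$. The element $T$ is central and regular in $O^\sharp$. Adjoin to $\ama$ an invertible central square root $\nu$ of $\Theta$:
\[
\tilde\ama=\ama[\nu^{\pm1}]/(\nu^2-\Theta)=\ama[\Theta^{-1}]\oplus\ama[\Theta^{-1}]\nu .
\]
Then $\bp=\frac12(1+T/\nu)$ is an even idempotent of $\tilde\ama\otimes\Cc$, and $T\bp=\nu\bp$.

For an irreducible representation $\tau$ of $W$, let $\Omega_c(\tau)$ be the scalar by which $\Omega_c$ acts, and put
\[
\nu_\tau=\Omega_c(\tau)-t(d-2)/2 .
\]
In the left $\rca$-module $\rca/\sum_i\rca y_i$, the subspace $\bbc W$ is killed by all $M_{ij}$. Hence $\ama/(M_{ij})_{i,j}=\bbc W$, and we regard $\tau$ as an $\ama$-module in this way. By \eqref{e:T}, $\Theta$ acts on it by $\nu_\tau^2$.

\begin{theorem}\label{t:corner}
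\begin{enumerate}
\item[(a)] The map $a\mapsto a\bp$ is an isomorphism $O^\sharp[T^{-1}]\to\bp(\tilde\ama\otimes\Cc)\bp$. It sends $T$ to $\nu\bp$.
\item[(b)] The quotient of $\tilde\ama\otimes\Cc$ by the ideal generated by $\bp$ is $\bigoplus_{\nu_\tau\neq0}\End(\tau)\otimes\Cc$, where $\nu$ acts on the summand indexed by $\tau$ as $\nu_\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The map is a homomorphism because $\bp$ commutes with $O^\sharp$. It is injective because the component of $a\bp$ in $\ama[\Theta^{-1}]\otimes\Cc$ is $a/2$. Its image contains $\nu^{\pm1}\bp$. For $a\in\ama\otimes\Cc$, identity \eqref{e:key} gives
\[
4\nu\,\bp a\bp=2\,\bp\{T,a\}\bp=(\pi^+(a)+\pi^-(a))\bp ,
\]
so the map is surjective.

(b) The ideal is generated by $T+\nu$. Hence it is $I\otimes\Cc$, where $I$ is generated by the coefficients of $T+\nu$ in the monomial basis of $\Cc$. By \eqref{e:T}, these are the $M_{ij}$ and $\nu+t(d-2)/2-\Omega_c$. Now use $\ama/(M_{ij})_{i,j}=\bbc W$.
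\end{proof}

For $\nu_0\in\bbc^\times$ and $\varepsilon=\pm1$, put
\[
\sB=\sB(\nu_0,\varepsilon)=\ama/(\Theta-\nu_0^2,\ w_0-\varepsilon),\qquad \mu=\nu_0+t/2,
\]
and keep the notation $\bp$ for $\frac12(1+T/\nu_0)\in\sB\otimes\Cc$. Call $\tau$ \emph{exceptional} if $\nu_\tau=\nu_0$ and $\tau(w_0)=\varepsilon$.

\begin{corollary}\label{c:morita}
The corner $\bp(\sB\otimes\Cc)\bp$ is isomorphic to
\begin{enumerate}
\item[(i)] $O/(\bbs-\varepsilon\mu)O$, if $w_0\in W$;
\item[(ii)] $O/(\bbs-\mu^2)O$, if $w_0\notin W$ and $\mu\neq0$;
\item[(iii)] $\bar O\oplus\bar O\Gamma$ with $\bar O=O/\Cd O$, if $w_0\notin W$ and $\mu=0$.
\end{enumerate}
The idempotent $\bp$ induces a graded Morita equivalence between $\sB\otimes\Cc$ and this algebra if and only if no $\tau$ is exceptional. In all cases, $M\mapsto\bp(M\otimes\Sigma)$ is a bijection from the simple $\sB$-modules other than the exceptional $\tau$ to the simple graded modules of this algebra, up to parity shift.
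\end{corollary}
\begin{proof}
Specialising Theorem \ref{t:corner}(a) identifies the corner with $O^\sharp/(\Cs-\mu,\ w_0-\varepsilon)$. In case (i), $O^\sharp=O\oplus Ow_0$ and $\Cs=\bbs w_0$, which gives the claim. In case (iii), $\Cs O^\sharp=\Cd O\oplus\Cd O\Gamma$.

In case (ii), every $b\in O^-$ is congruent to $\Cs b/\mu\in O$, so $O$ maps onto the quotient. Suppose that $(\Cs-\mu)(a_++a_-)\in O$, with $a_\pm\in O^\pm$. Then $\Cs a_+=\mu a_-$, and the element equals $\mu^{-1}(\Cs^2-\mu^2)a_+$. So the kernel is $(\bbs-\mu^2)O$.

For any even idempotent $\bp$, the functor $L\mapsto\bp L$ gives a bijection between the simple graded modules not killed by $\bp$ and those of the corner. It is an equivalence exactly when $\bp$ generates the unit ideal. The remaining claims now follow from Theorem \ref{t:corner}(b).
\end{proof}

\begin{remark}\label{r:cover}
The corollary requires only $\mu\neq t/2$, and replacing $(\mu,\varepsilon)$ by $(-\mu,-\varepsilon)$ does not change the value of $\bbs$. So for $t\neq0$ every value of $\bbs$ is covered. For $t=0$ every value except $0$ is covered; we do not describe the reduction at $t=\bbs=0$.
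\end{remark}

\section{Primitive ideals}\label{s:prim}

From now on $t\neq0$. We use the following result of Losev.

\begin{theorem}[{\cite[Appendix A]{ES10}}]\label{t:losev}
Let $B=\bigcup_{n\geq0}F_nB$ be an infinite-dimensional filtered algebra such that $\gr B$ is a finite module over its finitely generated centre $Z$. Suppose that there is a filtered linear lift $f\mapsto\hat f$ of $Z$ with $[\hat f,F_nB]\subseteq F_{\deg f+n-2}B$. Suppose also that $\Spec Z$ has finitely many symplectic leaves for the induced Poisson bracket of degree $-2$. Then $B$ has finitely many prime ideals, and all of them are primitive.
\end{theorem}

\begin{proposition}\label{p:Bprim}
The algebra $\sB(\nu_0,\varepsilon)$ is primitive and has finitely many primitive ideals.
\end{proposition}
\begin{proof}
Let $N=\Cp^{\SL}/q\Cp^{\SL}$. By Lemma \ref{l:comm}(b), $N$ is a domain. The $M_{ij}$ with $i<j$ remain linearly independent in $N$, so $W/W_0$ acts faithfully on $N$. Since $\sigma(\Theta)=q$ is regular,
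\[
\gr\sB=(N\rtimes W)/(w_0-\varepsilon).
\]
This is a crossed product of $N$ by $W/W_0$. It is torsion-free and finite over $N^W$, and it becomes central simple over the fraction field of $N^W$. So $\gr\sB$ is prime with centre $N^W$, and $\sB$ is prime. It remains to check the other hypotheses of Theorem \ref{t:losev}. The condition on lifts holds because $\gr\sB$ lives in even degrees.

Let $f,g\in\Cp^{\SL\times W}$ be homogeneous. Consider the component of $[\hat f,\hat g]$ in degree $\deg f+\deg g-2$, for $(-1)$-invariant lifts to $\rca$. It is independent of the lifts and, by the Jacobi identity, central in $\Cp\rtimes W$. Computing with ordered monomials, it equals $t$ times the standard Poisson bracket of $f$ and $g$, plus terms involving reflections. Those terms vanish by centrality. So the bracket on $N^W$ is $t$ times the one induced by the standard bracket on $N$.

For the standard bracket, the generators $M_{ij}$ of $N$ span a copy of $\mathfrak{so}(V)$. They embed $\Spec N$ as a closed Poisson subvariety of $\mathfrak{so}(V)^*\cong\mathfrak{so}(V)$. The matrix $u=xy^{\mathsf T}-yx^{\mathsf T}$ satisfies $u^3=q(x,y)u$, so this subvariety consists of nilpotent orbits. It therefore has finitely many symplectic leaves, and so does its quotient by the finite group $W$ (see \cite[Section 1]{ES10}).
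\end{proof}

For $\lambda\in\bbc$, put $I_\lambda=(\bbs-\lambda)O$, except that $I_0=\Cd O$ when $w_0\notin W$. In the latter case $\bbs O=I_0^2\neq I_0$, so $\bbs O$ is not even semiprime.

\begin{theorem}\label{t:prim}
Let $t\neq0$ and let $c$ be arbitrary. The minimal primitive ideals of $O_{t,c}$ are exactly the $I_\lambda$, $\lambda\in\bbc$. Every primitive ideal contains exactly one $I_\lambda$, and each $I_\lambda$ is contained in only finitely many primitive ideals.
\end{theorem}
\begin{proof}
Since $O$ has countable dimension, $\bbs$ acts by a scalar $\lambda$ on any simple graded module. The annihilator of the module contains $I_\lambda$; in the special case this is because it contains $I_0^2$. Distinct $I_\lambda$ are comaximal. So it suffices to show that $O/I_\lambda$ is primitive and has finitely many primitive ideals.

By Remark \ref{r:cover}, we may choose $(\nu_0,\varepsilon)$ in Corollary \ref{c:morita} corresponding to $\lambda$. If a simple $\sB$-module $M$ has annihilator $I$, then the annihilator of $\bp(M\otimes\Sigma)$ in the corner is $\bp(I\otimes\Cc)\bp$. Also $\bp\neq0$, because $M_{12}\neq0$ in $\sB$. By Proposition \ref{p:Bprim}, the corner is primitive and has finitely many primitive ideals. This settles cases (i) and (ii).

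In case (iii), the corner is $\bar O^\sharp=\bar O\oplus\bar O\Gamma$. Let $L$ be a simple graded $\bar O^\sharp$-module. It is finitely generated over $\bar O$, so it has a maximal graded $\bar O$-submodule $L'$, and $L'\cap\Gamma L'=0$ by simplicity. Thus $L$ embeds in $L/L'\oplus L/\Gamma L'$. Conjugation by $\Gamma$ is either the identity or the parity automorphism, so it preserves graded ideals. Hence these two simple modules have the same annihilator, namely that of $L$ in $\bar O$. Conversely, every simple graded $\bar O$-module embeds in a simple quotient of the module induced from it.

The primitive ideals of $\bar O$ are therefore exactly the intersections with $\bar O$ of those of $\bar O^\sharp$. There are finitely many of them, and $0$ is one.
\end{proof}

\end{document}
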